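\documentclass[11pt]{scrartcl}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1in]{geometry}
\RedeclareSectionCommand[indent=0pt]{subparagraph}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\DeclareMathOperator{\opt}{opt}
\DeclareMathOperator{\mst}{mst}
\DeclareMathOperator{\gain}{gain}
\DeclareMathOperator{\rep}{rep}
\newcommand{\C}{\mathcal{C}}
\newcommand{\K}{\mathcal{K}}

\title{Analysis of Neighbor Joining}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study \emph{neighbor joining} (NJ), the standard method for building a phylogenetic tree from pairwise distances. NJ is a greedy algorithm for the \emph{balanced minimum evolution} (BME) problem: it starts from a star and repeatedly joins the two subtrees whose union shortens the tree the most.

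NJ is known to recover a tree from distances that carry little noise. Its approximation ratio on general metrics has remained open. The best guarantee we know of for any efficient algorithm on metric BME is the factor $2$ of Fiorini and Joret.

We show that the approximation ratio of NJ on metrics with $n$ points is $\Theta(\log n)$. The upper bound holds for every tie-breaking rule and extends to relaxed neighbor joining. The lower bound holds in the rectilinear plane, and also for metrics within a factor $1+n^{-1/4}$ of a tree metric. Finally, we show that a greedy algorithm that joins small sets instead of pairs approximates metric BME within $1+\ln 2+\epsilon<1.7$.
\end{abstract}

\section{Introduction}

A basic task in phylogenetics is to turn the pairwise distances between $n$ species into a tree with these species as leaves. The best known method is neighbor joining, due to Saitou and Nei~\cite{SN87}. Like a linkage method for hierarchical clustering, it begins with singletons and joins two clusters in each step.

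For a long time it was unclear what this rule optimizes. Gascuel and Steel~\cite{GS06} gave the answer. Pauplin~\cite{P00} had proposed to measure a tree by a weighted sum of the distances between its leaves, now called its \emph{balanced length}. If the distances come from a tree with edge lengths, the balanced length of that tree is its total edge length. Minimizing the balanced length is the balanced minimum evolution problem, and each step of NJ is the greedy step for this objective.

This raises the question of how far from optimal the greedy tree can be. For arbitrary dissimilarities there is little to hope for, since the problem is then NP-hard to approximate within $c^n$ for some $c>1$~\cite{FJ12}. For metrics, however, we know of neither a nontrivial upper bound nor a superconstant lower bound on the ratio of NJ. We determine this ratio up to a constant factor.

Our starting point is the analysis of Ward's method by Gro{\ss}wendt, R\"oglin, and Schmidt~\cite{GRS19}. They line up the parts of each optimal cluster, observe that the merges of consecutive parts cost at most twice the optimum in total, and charge the greedy merges to this list. For their lower bound, they use heavy points and let the greedy method build a complete binary tree, phase by phase. We carry both ideas over to NJ.

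\paragraph*{Related work.}
Most theory on NJ concerns the recovery of a true tree. NJ is correct on tree metrics~\cite{SN87,SK88}. Atteson~\cite{A99} shows that it remains correct if every distance is changed by less than half the shortest edge length, and Mihaescu, Levy, and Pachter~\cite{MLP09} give more general conditions. These results do not bound the length of the output when their assumptions fail. The work closest to our question is by Eickmeyer, Huggins, Pachter, and Yoshida~\cite{EHPY08}, who use polyhedral methods to study for $n\le 8$ how often NJ finds an optimal tree.

Desper and Gascuel~\cite{DG04} prove that the BME criterion is statistically consistent. Semple and Steel~\cite{SS04} express the balanced length as an average over tours. Fiorini and Joret~\cite{FJ12} show that BME is NP-hard on metrics and that a minimum spanning tree yields a $2$-approximation.

Worst-case bounds are available for other agglomerative methods, for example complete and average linkage~\cite{AGRSW24,DL24}. Logarithmic ratios are familiar from tour construction, in particular from the nearest neighbor rule~\cite{RSL77} and the savings heuristic~\cite{OM84,BH15}. The latter resembles NJ, but it joins input points and measures savings against a fixed depot. NJ joins averages of points, and its reference changes in every step.

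\paragraph*{Our results.}
In \S\ref{sec:upper} we prove that NJ is an $\mathcal{O}(\log n)$-approximation on every metric. The proof only needs that the two joined clusters are best partners of each other. It therefore also covers relaxed neighbor joining~\cite{ESF06}.

In \S\ref{sec:lower} we prove a matching lower bound of $\Omega(\log n)$. It holds for points in the rectilinear plane. It also holds when all distances agree with a tree metric up to a factor of $1+n^{-1/4}$. So a small relative error does not protect NJ, although a small absolute error in the sense of Atteson does.

In \S\ref{sec:better} we improve the factor $2$ of~\cite{FJ12} to $1+\ln2+\epsilon$. The algorithm is Zelikovsky's relative greedy method for Steiner trees~\cite{Z96}. Our contribution there is to show that the balanced length has the decomposition property that this method needs.

\paragraph*{Preliminaries.}
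The input is a set $P$ of $n\ge4$ points with a metric $d$. We write $L$ for the length of a shortest tour through $P$, and $\mst$ for the length of a minimum spanning tree. Note that $\mst\le L$ and that every distance is at most $L/2$.

\subparagraph*{Balanced minimum evolution.}
Let $K\subseteq P$ with $|K|\ge2$. A \emph{tree on $K$} is an unrooted tree $T$ with leaf set $K$ whose inner vertices have degree three. If $\tau(x,y)$ denotes the number of edges between $x$ and $y$, then the balanced length of $T$ is
\[
\ell(T)=\sum_{\{x,y\}\subseteq K}2^{1-\tau(x,y)}\,d(x,y).
\]
We let $\opt(K)$ be the smallest balanced length of a tree on $K$, and $\opt=\opt(P)$.

\subparagraph*{Clusters.}
A \emph{cluster} is a rooted binary tree whose leaves are distinct points of $P$. A single point is also a cluster. The \emph{join} $A\oplus B$ of two disjoint clusters has a new root with subtrees $A$ and $B$. A cluster $A$ carries the probability distribution $\mu_A$ that gives mass $2^{-i}$ to each leaf of depth $i$. For any two clusters, possibly equal, we put
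\[
d(A,B)=\sum_{x,y}\mu_A(x)\mu_B(y)\,d(x,y).
\]
These averages satisfy the triangle inequality, and $d(A\oplus B,C)=\frac12(d(A,C)+d(B,C))$. We call $s(A)=d(A,A)$ the \emph{spread} of $A$.

\subparagraph*{Neighbor joining.}
We index the steps by the number $m=n,n-1,\dots,4$ of clusters present. The set $\C_n$ consists of the singletons. For distinct $A,B\in\C_m$ let
\[
R_m(A)=\sum_{C\in\C_m\setminus\{A\}}d(A,C),\qquad Q_m(A,B)=(m-2)\,d(A,B)-R_m(A)-R_m(B).
\]
In step $m$, NJ picks a pair that minimizes $Q_m(A,B)$ and replaces it by $A\oplus B$ to obtain $\C_{m-1}$. At the end, it attaches the three clusters of $\C_3$ to a common vertex. In a \emph{relaxed run}, the joined pair only has to satisfy $Q_m(A,B)\le Q_m(A,C)$ and $Q_m(A,B)\le Q_m(C,B)$ for all other $C\in\C_m$. Every run of NJ is a relaxed run.

NJ is often stated with reduced distances $\delta(A\oplus B,C)=\frac12(\delta(A,C)+\delta(B,C)-\delta(A,B))$. The two versions are known to be equivalent~\cite{G94}. Indeed, induction gives $\delta(A,C)=d(A,C)-u(A)-u(C)$, where $u$ vanishes on singletons and $u(A\oplus B)=\frac12 d(A,B)$. Using $\delta$ in place of $d$ thus adds the same number $2\sum_{C\in\C_m}u(C)$ to all values of $Q_m$.

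\section{Techniques and Observations}

\subsection{Upper Bound: Outline of the Proof}

The balanced length of the output is essentially half the sum of the distances $d(A,B)$ over all joins. As in~\cite{GRS19}, we pay for the joins with a list of consecutive pairs whose total cost is at most $2\opt$. Our list consists of the edges of a shortest tour.

There are two obstacles. First, NJ does not pick the closest pair, and the costs of its joins are not monotone. Second, a cluster may be spread out so widely that its distance to another cluster has little to do with any short piece of the tour.

We split the cost of each join into two shares, one for each cluster. If the spread of a cluster is large compared to its share, we charge the share to earlier joins. This accounts for at most $8/9$ of the total cost. Otherwise the cluster is concentrated around a point, and we charge its share to the tour edges near that point.

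It remains to bound how often one tour edge is charged. For this we give each point a potential. The greedy choice implies that every charge increases the potential by a constant factor. On the other hand, step $m$ can decrease it only by a factor of $1-\mathcal{O}(1/m)$. Since the potential has polynomial range, each edge is charged $\mathcal{O}(\log n)$ times.

\subsection{Basic Statements}

\paragraph*{Length of a tree.}
For a cluster $C$, let $\lambda(C)=\frac12\sum d(A,B)$, where the sum runs over all subtrees $A\oplus B$ rooted at inner nodes of $C$.

\begin{lemma}\label{lem:length}
If $T$ is obtained by connecting the roots of $A$ and $B$ with an edge, then $\ell(T)=\lambda(A)+\lambda(B)+d(A,B)$. If $T$ is obtained by attaching $A$, $B$, and $C$ to a new vertex, then
\[
\ell(T)=\lambda(A)+\lambda(B)+\lambda(C)+\tfrac12\bigl(d(A,B)+d(A,C)+d(B,C)\bigr).
\]
\end{lemma}
\begin{proof}
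Let $x$ and $y$ be leaves of disjoint clusters $X$ and $Y$. If the roots of $X$ and $Y$ are adjacent in $T$, then $2^{1-\tau(x,y)}=\mu_X(x)\mu_Y(y)$. If they have a common parent, then $2^{1-\tau(x,y)}$ is half of this. Summing over all pairs gives both formulas.
\end{proof}

\paragraph*{Trees and tours.}
The next lemma follows from the tour interpretation of Semple and Steel~\cite{SS04}. We include the argument.

\begin{lemma}\label{lem:tour}
We have $\opt\ge L/2$. Moreover, deleting a leaf from a tree with at least three leaves, and suppressing its neighbor, does not increase the balanced length.
\end{lemma}
\begin{proof}
At each inner vertex of a tree $T$, choose one of the two cyclic orders of the edges, uniformly and independently. This is a planar embedding, and walking around it visits the leaves in a cyclic order. Leaf $y$ directly follows leaf $x$ with probability $2^{1-\tau(x,y)}$. So the resulting tour has expected length $2\ell(T)$, which proves the first claim. After deleting a leaf, the remaining vertices still have independent uniform orders. The new tour is the old one with that leaf skipped, so it is no longer.
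\end{proof}

Call a family $\K$ of subsets of $P$, each of size at least two, \emph{connected} if the hypergraph $(P,\K)$ is connected.

\begin{lemma}\label{lem:glue}
Given a connected family $\K$ and a tree $T_K$ on each $K\in\K$, one can compute in polynomial time a tree $T$ on $P$ with $\ell(T)\le\sum_{K\in\K}\ell(T_K)$.
\end{lemma}
\begin{proof}
First consider two trees $T_1$ and $T_2$ that share exactly one leaf $x$. View $T_i$ as the leaf $x$ connected to the root of a cluster $A_i$, and attach $x$, $A_1$, and $A_2$ to a new vertex. By Lemma~\ref{lem:length} and $d(A_1,A_2)\le d(x,A_1)+d(x,A_2)$, the result has length at most $\ell(T_1)+\ell(T_2)$.

Now order $\K$ so that each set after the first meets the union $U$ of its predecessors, and maintain a tree on $U$. If the next set $K$ is contained in $U$, skip it. Otherwise, use Lemma~\ref{lem:tour} to delete from $T_K$ all points of $U$ but one, and combine the two trees as above.
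\end{proof}

Applying this to the edges of a minimum spanning tree recovers the bound of Fiorini and Joret. Neither lemma requires distinct points to have positive distance.

\begin{corollary}[\cite{FJ12}]\label{cor:mst}
We have $L/2\le\opt\le\mst\le L$.
\end{corollary}

\paragraph*{Cost of one join.}
Fix a relaxed run. If $A$ is joined with $B$ in step $m$, we define the \emph{share} of $A$ as
\[
r(A)=\frac{d(A,B)}{2}+\frac{R_m(A)-R_m(B)}{2(m-2)}.
\]
The share of $B$ is defined symmetrically, so $r(A)+r(B)=d(A,B)$. The following lemma is the only place where the upper bound uses the greedy choice.

\begin{lemma}\label{lem:share}
If $A$ is joined with $B$ in step $m$, then $0\le r(A)\le d(A,B)$, and every $C\in\C_m\setminus\{A\}$ satisfies
\[
\frac{R_m(A)-R_m(C)}{m-2}\ \ge\ 2r(A)-d(A,C).
\]
\end{lemma}
\begin{proof}
The difference $R_m(A)-R_m(B)$ is the sum of the $m-2$ terms $d(A,E)-d(B,E)$ with $E\neq A,B$. Each has absolute value at most $d(A,B)$, which gives the first claim. The inequality $Q_m(A,B)\le Q_m(A,C)$ says that
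\[
d(A,B)-\frac{R_m(B)}{m-2}\le d(A,C)-\frac{R_m(C)}{m-2}.
\]
Adding $R_m(A)/(m-2)$ turns the left side into $2r(A)$ and gives the second claim.
\end{proof}

\paragraph*{How spread accumulates.}
Let $W$ be the sum of $d(A,B)$ over all joins of the run. Equivalently, $W$ is the sum of all shares. By Lemma~\ref{lem:length}, the output $T$ satisfies
\begin{equation}\label{eq:W}
W/2\ \le\ \ell(T)\ \le\ W/2+3L/4.
\end{equation}

\begin{lemma}\label{lem:spread}
The spreads of all clusters that occur in the run sum to at most $\frac23W$.
\end{lemma}
\begin{proof}
Let $S$ be this sum. Singletons have spread zero, and $s(A\oplus B)=\frac14(s(A)+s(B))+\frac12d(A,B)$. Since each cluster is joined at most once, summing over the joins gives $S\le S/4+W/2$.
\end{proof}

\section{Neighbor Joining on Arbitrary Metrics}\label{sec:upper}

This section proves our main upper bound. Throughout, we fix a relaxed run and set $\zeta=L/n$.

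\begin{theorem}\label{thm:upper}
On every metric with $n$ points, every relaxed run of NJ returns a tree $T$ with $\ell(T)\le\mathcal{O}(\log n)\cdot\opt$.
\end{theorem}

\paragraph*{The potential.}
For a point $p\in P$ and clusters $C$ and $E$, let
\[
\langle C,E\rangle_p=d(p,C)+d(p,E)-d(C,E)
\]
be the detour caused by traveling from $C$ to $E$ via $p$ (twice the Gromov product). The triangle inequality gives $0\le\langle C,E\rangle_p\le2d(p,C)$. For $C\in\C_m$ define
\begin{equation}\label{eq:t}
t_m(p,C)=\frac1{m-2}\sum_{E\in\C_m\setminus\{C\}}\langle C,E\rangle_p
= d(p,C)-\frac{R_m(C)}{m-2}+\frac1{m-2}\sum_{E\in\C_m}d(p,E).
\end{equation}
The last term does not depend on $C$. We also have
\begin{equation}\label{eq:trange}
0\le t_m(p,C)\le 2\,\frac{m-1}{m-2}\,d(p,C).
\end{equation}

\begin{definition}
For $p\in P$ and $C\in\C_m$, the \emph{value} of $C$ at $p$ is
\[
\gamma_m(p,C)=t_m(p,C)+\tfrac18\,d(p,C)+\zeta .
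\]
The \emph{potential} of $p$ is $\Psi_m(p)=\min_{C\in\C_m}\gamma_m(p,C)$.
\end{definition}

Suppose that step $m$ joins $A$ and $B$. Each $C\in\C_{m-1}$ then has an \emph{inherited value} $\bar\gamma(p,C)$. It is $\gamma_m(p,C)$ if $C\ne A\oplus B$, and the average of $\gamma_m(p,A)$ and $\gamma_m(p,B)$ if $C=A\oplus B$. Every inherited value is at least $\Psi_m(p)$. The next lemma shows that the new values are not much smaller. This takes the place of the monotonicity that Ward's method enjoys.

\begin{lemma}\label{lem:drift}
Every $p\in P$ and $C\in\C_{m-1}$ satisfy $\gamma_{m-1}(p,C)\ge\bigl(1-\frac{16}{m-2}\bigr)\,\bar\gamma(p,C)$.
\end{lemma}
\begin{proof}
Define $\bar t(p,C)$ from $t_m$ in the same way as $\bar\gamma$ from $\gamma_m$. Then $\bar\gamma(p,C)=\bar t(p,C)+\frac18d(p,C)+\zeta$. We claim that
\[
(m-3)\,t_{m-1}(p,C)\ge(m-2)\,\bar t(p,C)-2d(p,C).
\]
If $C\neq A\oplus B$, then the terms $\langle C,A\rangle_p$ and $\langle C,B\rangle_p$ in the sum defining $t_m(p,C)$ are replaced by their average. The sum thus drops by $\langle C,A\oplus B\rangle_p\le2d(p,C)$. If $C=A\oplus B$, then the new sum is the average of the old sums for $A$ and $B$, minus $\langle A,B\rangle_p$. Here $\langle A,B\rangle_p\le d(p,A)+d(p,B)=2d(p,C)$. This proves the claim.

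Since $t_{m-1}(p,C)\ge0$, the claim implies $t_{m-1}(p,C)\ge\bar t(p,C)-2d(p,C)/(m-2)$. The lemma follows from $d(p,C)\le8\bar\gamma(p,C)$.
\end{proof}

\paragraph*{Each point pays rarely.}
We now say which shares a point is responsible for.

\begin{definition}
A point $p$ \emph{pays for} a cluster $A$ if $A$ is joined in a step $m\ge19$, $r(A)\ge5\zeta$, and $d(p,A)\le\frac45r(A)$.
\end{definition}

\begin{lemma}\label{lem:jump}
Suppose that step $m$ joins $A$ and $B$ and that $p$ pays for $A$. Then $p$ does not pay for $B$, and every $C\in\C_{m-1}$ satisfies $\bar\gamma(p,C)\ge\frac{21}{20}\Psi_m(p)$.
\end{lemma}
\begin{proof}
Write $r=r(A)$ and $t=t_m(p,A)$. For $C\in\C_m\setminus\{A\}$, equation~\eqref{eq:t}, Lemma~\ref{lem:share}, and the triangle inequality give
\begin{align*}
t_m(p,C)-t&=d(p,C)-d(p,A)+\frac{R_m(A)-R_m(C)}{m-2}\\
&\ge d(p,C)-d(p,A)+2r-d(A,C)\ \ge\ 2r-2d(p,A)\ \ge\ \tfrac25r .
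\end{align*}
In particular $t_m(p,B)>t_m(p,A)$. If $p$ also paid for $B$, the same argument would give the opposite inequality.

It also follows that every inherited value, including that of $A\oplus B$, is at least $t+\frac15r+\zeta$. On the other hand, $\gamma_m(p,A)\le t+\frac1{10}r+\zeta$. By~\eqref{eq:trange} and $m\ge19$ we have $t\le2\cdot\frac{18}{17}\cdot\frac45r\le\frac{17}{10}r$. Together with $\zeta\le\frac15r$ this gives $\gamma_m(p,A)\le2r$. Hence
\[
\bar\gamma(p,C)\ge\gamma_m(p,A)+\tfrac1{10}r\ge\tfrac{21}{20}\gamma_m(p,A)\ge\tfrac{21}{20}\Psi_m(p).\qedhere
\]
\end{proof}

\begin{lemma}\label{lem:count}
Every point pays for at most $350\ln n$ clusters.
\end{lemma}
\begin{proof}
We may assume $n\ge19$. Suppose that $p$ pays for $\nu$ clusters. By Lemma~\ref{lem:jump}, they are joined in $\nu$ different steps. Applying Lemmas~\ref{lem:drift} and~\ref{lem:jump} to the steps $m=n,\dots,19$ yields
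\[
\Psi_{18}(p)\ \ge\ \Psi_n(p)\Bigl(\frac{21}{20}\Bigr)^{\nu}\prod_{m=19}^n\frac{m-18}{m-2}\ =\ \Psi_n(p)\Bigl(\frac{21}{20}\Bigr)^{\nu}\binom{n-2}{16}^{-1}.
\]
We have $\Psi_n(p)\ge\zeta=L/n$. By~\eqref{eq:trange}, we also have $\Psi_{18}(p)\le(\frac{17}8+\frac18)\frac L2+\zeta\le2L$. Thus $(21/20)^\nu\le2n\binom{n-2}{16}\le n^{17}$, and so $\nu\le350\ln n$.
\end{proof}

\paragraph*{Charging shares to tour edges.}
Orient a shortest tour, and let $w(p)$ be the length of the edge that leaves $p$. Then $\sum_pw(p)=L$. We call a cluster $A$ \emph{concentrated} if it is joined in a step $m\ge19$, $r(A)\ge5\zeta$, and $s(A)\le\frac34r(A)$.

\begin{lemma}\label{lem:charge}
If $A$ is concentrated, then $r(A)\le20\sum_{p\text{ pays for }A}w(p)$.
\end{lemma}
\begin{proof}
Since $s(A)$ is the $\mu_A$-average of $d(c,A)$ over the points $c$, some point $c$ has $d(c,A)\le\frac34r(A)$. Let $X$ be the set of points within distance $r(A)/20$ of $c$. Every $p\in X$ has $d(p,A)\le\frac45r(A)$ and therefore pays for $A$.

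We have $X\ne P$. Otherwise all distances would be at most $r(A)/10$, whereas the partner $B$ of $A$ satisfies $d(A,B)\ge r(A)>0$. So we can follow the tour from $c$ to the first point outside $X$. The edges on the way start in $X$, and their total length exceeds $r(A)/20$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:upper}]
Each cluster that is joined falls into at least one of four groups. We bound the sum of the shares in each group, using that shares are nonnegative.
\begin{itemize}
\item Clusters joined in a step $m\le18$. There are at most $15$ such steps, so they contribute at most $15L/2$.
\item Clusters with $r(A)<5\zeta$. Fewer than $2n$ clusters are joined, so they contribute at most $10L$.
\item Clusters with $r(A)<\frac43s(A)$. By Lemma~\ref{lem:spread}, they contribute at most $\frac89W$.
\item Concentrated clusters. By Lemmas~\ref{lem:charge} and~\ref{lem:count}, they contribute at most $20\cdot350\ln n\cdot\sum_pw(p)=7000\,L\ln n$.
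\end{itemize}
Hence $W\le9\,(7000\ln n+17.5)\,L$. The theorem follows from~\eqref{eq:W} and $L\le2\opt$.
\end{proof}

\section{Logarithmic Lower Bound Close to Tree Metrics}\label{sec:lower}

We now construct instances on which NJ loses a logarithmic factor under every tie-breaking rule. As in~\cite{GRS19}, there are \emph{light} and \emph{heavy} points, and the light points are joined in phases. The heavy points have a different job here. They make the sums $R_m$ of all light clusters almost equal, so that NJ has to join closest pairs. To simplify the presentation, we let the heavy points coincide and separate them at the end.

Let $1\le q\le n^{1/4}$ be an integer, and let $h$ be the largest integer with $10q^2h4^h\le n$. Then $h\ge(\frac14-o(1))\log_2n$. Put
\[
z_j=2^j(h+j)\quad(0\le j<h),\qquad\Lambda=h2^{h+1},\qquad M=4q\Lambda .
\]
For $b\in\{0,1\}^h$ let $x(b)=\sum_{j=0}^{h-1}b_jz_j$, and note that $x(b)<\Lambda$.

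Take $q$ rays, called \emph{legs}, that start at a common center. On each leg and for each $b$, place a light point at distance $\Lambda+x(b)$ from the center. Distances between light points are measured along the legs, so they are less than $4\Lambda\le M$. There are $y=q2^h$ light points. The remaining $N=n-y$ points are heavy. They have distance $0$ from each other and distance $M$ from every light point. By the choice of $h$,
\begin{equation}\label{eq:N}
N\ge9q^2h4^h>yM>3y .
\end{equation}

\begin{theorem}\label{thm:lower}
For all sufficiently large $n$ and every integer $1\le q\le n^{1/4}$, there is a metric $d$ on $n$ points on which every run of NJ returns a tree $T$ with $\ell(T)\ge\Omega(\log n)\cdot\opt$. There is a tree metric $d'$ with $d\le d'\le(1+\frac1{2q})\,d$. For $q=1$, the metric $d$ embeds isometrically into the rectilinear plane.
\end{theorem}

We first describe the effect of the heavy points.

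\begin{lemma}\label{lem:heavy}
Suppose that all heavy points are singletons in $\C_m$, and let $A,B\in\C_m$ be distinct light clusters. Then $Q_m(A,B)$ is strictly smaller than $Q_m$ of any pair that contains a heavy point. It is also strictly smaller than $Q_m(A',B')$ for any light pair with $d(A',B')\ge d(A,B)+2$.
\end{lemma}
\begin{proof}
We have $N\le m-2\le N+y$. Every light cluster $C$ has $NM\le R_m(C)\le NM+yM$, and every heavy point $o$ has $R_m(o)\le yM$. Thus every pair that contains a heavy point has $Q_m\ge-2yM$. By~\eqref{eq:N},
\[
Q_m(A,B)\le(N+y)M-2NM<-2yM .
\]
For the second claim, $Q_m(A',B')-Q_m(A,B)\ge2(m-2)-2yM\ge2N-2yM>0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
We start with the optimum. The points of one leg are connected by a path of length less than $\Lambda$. The legs can be connected by $q-1$ edges of length $2\Lambda$, and the heavy points by one further edge of length $M$. So Corollary~\ref{cor:mst} gives
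\[
\opt\le\mst<7q\Lambda .
\]

Now we follow a run of NJ. A \emph{$j$-block} is a maximal set of light points on one leg that agree in $b_j,\dots,b_{h-1}$. Each $(j+1)$-block consists of two $j$-blocks, which we call \emph{siblings}. We regard a block as the complete binary tree given by these splits, so its distribution is uniform. The \emph{mean} of a block is the average of $x(b)$ over its points. Since $z_{i+1}=2z_i+2^{i+1}$, induction on $i$ gives
\begin{equation}\label{eq:z}
z_i-\sum_{j\le i'<i}z_{i'}\ge z_j\qquad\text{for }0\le j\le i<h .
\end{equation}

We claim that the run begins with phases $0,\dots,h-1$, where phase $j$ joins all pairs of sibling $j$-blocks. Suppose inductively that the heavy points are singletons, that every light cluster is a $j$-block or a $(j+1)$-block, and that some $j$-block remains. Its sibling is then a cluster as well. By~\eqref{eq:z}, two siblings occupy disjoint intervals of their leg. Their distance is therefore the difference of their means, which is $z_j$.

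Consider any light pair that is not a pair of sibling $j$-blocks. If its clusters lie on different legs, their distance is at least $2\Lambda\ge z_j+2$. Otherwise they lie in different $(j+1)$-blocks of one leg. By~\eqref{eq:z}, the means of these two blocks differ by at least $z_{j+1}$. The mean of each cluster is within $z_j/2$ of the mean of its $(j+1)$-block. So the distance of the pair is at least $z_{j+1}-z_j\ge z_j+2$. By Lemma~\ref{lem:heavy}, NJ joins two sibling $j$-blocks. This proves the claim.

Phase $j$ consists of $q2^{h-j-1}$ joins of cost $z_j$. By~\eqref{eq:W},
\[
\ell(T)\ge\frac12\sum_{j=0}^{h-1}q2^{h-j-1}z_j\ge qh^22^{h-2}=\frac{qh\Lambda}{8}\ge\frac h{56}\cdot\opt .
\]

To separate the heavy points, give them distinct small offsets $\eta_i\ge0$. Let the $i$-th heavy point have distance $M+\eta_i$ from the light points and distance $|\eta_i-\eta_{i'}|$ from the $i'$-th heavy point. This is a metric. The phases and the bound on $\mst$ rest on finitely many strict inequalities, so they persist if the offsets are small enough.

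To obtain $d'$, place the $i$-th heavy point on an additional leg at distance $M+\eta_i$ from the center. This only changes distances between a light and a heavy point, and it increases them by at most $2\Lambda=M/(2q)$. For $q=1$, the points $(x(b),0)$ and $(0,M+\eta_i)$ realize $d$ in the plane with the maximum norm, which is isometric to the rectilinear plane.
\end{proof}

Together, Theorems~\ref{thm:upper} and~\ref{thm:lower} answer the question from the introduction.

\begin{corollary}
The approximation ratio of NJ for balanced minimum evolution on metrics with $n$ points is $\Theta(\log n)$.
\end{corollary}

\section{Joining Small Sets: Below Factor Two}\label{sec:better}

In this section we show that a different greedy rule does better than both NJ and the minimum spanning tree.

\begin{theorem}\label{thm:better}
For every fixed $\epsilon>0$, metric BME can be approximated within a factor of $1+\ln2+\epsilon$ in deterministic polynomial time.
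\end{theorem}

\subsection{Prelude: Cutting an Optimal Tree}

We again need a list of cheap options to compare the greedy steps with. Tour edges may lose a factor of two, so we use small sets instead. The next lemma is an analogue of the theorem of Borchers and Du~\cite{BD97} on restricted Steiner trees, and it uses their idea of cutting a tree at every $k$-th level. The balanced length is a weighted sum of leaf distances, so there are no tree paths to pay with. We use random representatives, which preserve the cluster distances in expectation.

\begin{lemma}\label{lem:cut}
For every integer $k\ge1$ there is a connected family $\K^*$ of sets of size at most $2^k$ with $\sum_{K\in\K^*}\opt(K)\le(1+\frac1k)\opt$.
\end{lemma}
\begin{proof}
Root an optimal tree by subdividing an edge with a new node $\rho$. For an inner node $v$, let $D_v$ be the distance between the two clusters below $v$. By Lemma~\ref{lem:length},
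\[
\opt=\tfrac12\sum_vD_v+\tfrac12D_\rho .
\]
Partition the inner nodes other than $\rho$ by their depth modulo $k$. One of the $k$ classes, say $U$, satisfies $\frac12\sum_{u\in U}D_u\le\opt/k$. We call the nodes of $U\cup\{\rho\}$ \emph{cut nodes}.

The \emph{piece} of a cut node $u$ consists of the inner nodes whose closest cut ancestor is $u$, where a node counts as its own ancestor. The \emph{boundary} of the piece consists of the children of its nodes that are not in the piece. A boundary has between $2$ and $2^k$ nodes, and each of them is a leaf or a cut node.

Let every inner node choose one of its two children, uniformly and independently. Let $\rep(v)$ be the leaf reached from $v$ by following these choices. Its distribution is that of the cluster rooted at $v$. Let $K_u$ be the set of representatives of the boundary nodes of the piece of $u$.

The sets $K_u$ form a connected family. Indeed, every leaf is a boundary node of some piece. Moreover, for a cut node $u\ne\rho$, the point $\rep(u)$ lies both in $K_u$ and in the set of the piece directly above $u$.

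We obtain a tree $T_u$ on $K_u$ by taking the piece with its boundary, replacing each boundary node by its representative, and suppressing $u$. Distinct boundary nodes have disjoint subtrees, so their representatives are independent. Hence, for each node $v$ of the piece, the two clusters below $v$ in the new tree have expected distance $D_v$. Lemma~\ref{lem:length} gives
\[
\mathbb{E}[\ell(T_u)]=\tfrac12\sum_{v\text{ in the piece of }u}D_v+\tfrac12D_u .
\]
The pieces partition the inner nodes. So the sum over all cut nodes is $\opt+\frac12\sum_{u\in U}D_u\le(1+\frac1k)\opt$, and some outcome is at most this expectation.
\end{proof}

\subsection{The Algorithm and Its Analysis}

What follows is Zelikovsky's relative greedy argument~\cite{Z96}, with $\opt(K)$ as the cost of a set. For a family $\K$, let $g(\K)$ be the least total length of a set of pairs whose addition makes $\K$ connected. Let
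\[
\gain_\K(K)=g(\K)-g(\K\cup\{K\}).
\]
The algorithm starts with $\K=\emptyset$. While $g(\K)>0$, it considers all sets $K$ of size at most $2^k$ with positive gain, and adds one that minimizes $\opt(K)/\gain_\K(K)$. At the end, it applies Lemma~\ref{lem:glue} to optimal trees on the chosen sets.

Each chosen set reduces the number of components of $(P,\K)$, so there are fewer than $n$ rounds. For fixed $k$, the values $\opt(K)$ can be found by enumeration, and $g$ is a minimum spanning tree computation. So the running time is polynomial.

\begin{proof}[Proof of Theorem~\ref{thm:better}]
Let $Z=(1+\frac1k)\opt$. For $\theta\ge0$, let $G_\theta(\K)$ be the hypergraph on $P$ that consists of $\K$ and all pairs at distance at most $\theta$. Let $c_\theta(\K)$ be its number of components. Kruskal's algorithm shows that $g(\K)=\int_0^\infty(c_\theta(\K)-1)\,\mathrm{d}\theta$. Adding a set $K$ decreases $c_\theta(\K)$ by one less than the number of components of $G_\theta(\K)$ that $K$ meets. Hence $\gain_\K(K)$ can only decrease when $\K$ grows.

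Consider a round with current family $\K$. Adding all sets of the family $\K^*$ from Lemma~\ref{lem:cut} would reduce $g$ to zero, so
\[
g(\K)\le\sum_{K\in\K^*}\gain_\K(K).
\]
Therefore some set in $\K^*$ has positive gain and ratio at most $Z/g(\K)$. In addition, any pair in a cheapest completion of $\K$ gains at least its own length, so it has ratio at most $1$. The chosen set thus has ratio at most $\min\{1,Z/g(\K)\}$.

Let $g_0>g_1>\dots>g_R=0$ be the successive values of $g$. By Corollary~\ref{cor:mst}, $g_0=\mst\le2\opt\le2Z$. By Lemma~\ref{lem:glue}, the output has balanced length at most
\[
\sum_{i=1}^R(g_{i-1}-g_i)\min\Bigl\{1,\frac Z{g_{i-1}}\Bigr\}\le\int_0^{2Z}\min\Bigl\{1,\frac Zx\Bigr\}\,\mathrm{d}x=(1+\ln2)\,Z .
\]
Choosing $k\ge2/\epsilon$ completes the proof.
\end{proof}

\section{Conclusions}

We have shown that neighbor joining approximates its own objective within a factor of $\Theta(\log n)$ on metrics, and that the logarithmic loss occurs even very close to tree metrics. We have also improved the approximation guarantee for metric BME from $2$ to $1+\ln2+\epsilon$.

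Several questions remain. The constants in Theorems~\ref{thm:upper} and~\ref{thm:lower} are far apart, and we have not tried to optimize them. Our lower bound relies on a large group of almost identical points, so it would be interesting to know the ratio of NJ on data generated by a standard model of evolution. Finally, we do not know whether the guarantee of $\ln4+\epsilon$ for Steiner trees~\cite{BGRS13} can be matched for metric BME.

\end{document}
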